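\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\pd}{\partial}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}
\begin{document}

\title{Complete Linear Stability Analysis of Maeda-Dadhich Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Maeda-Dadhich black holes are vacuum solutions of Einstein-Gauss-Bonnet gravity on the product of a four-dimensional space-time and a compact hyperbolic space. Their stability has been examined only for restricted four-dimensional perturbations and for tensor perturbations of the extra dimensions. We treat all perturbations, in every dimension and for every non-negative mass parameter $M$. The Kaluza-Klein modes reduce to two wave equations and a Proca equation. They stay bounded if four explicit functions are non-negative outside the horizon, and otherwise they grow at arbitrarily large rates. In six dimensions this criterion becomes a closed condition on the horizon radius and the temperature. At zero charge it reads $M\geq M_*\simeq3.65$, and the threshold is set by the scalar modes, which had not been studied. In seven and eight dimensions it always fails. Perturbations independent of the extra coordinates include radially localized ones with arbitrary time dependence, so none of these black holes is linearly stable in the full sense. Finally, for $M>0$ we show that localized Kaluza-Klein waves on a black hole satisfying the criterion cannot be continued to second order.
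\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The Gauss-Bonnet term appears in the low-energy expansion of string theory \cite{Zwiebach}, and black holes of Einstein-Gauss-Bonnet (EGB) gravity are a natural place to look for its effects. Maeda and Dadhich (MD) \cite{MD1,MD2} found such black holes on a product $M^4\times K^d$ with a hyperbolic internal space. For one choice of the couplings the four-dimensional components of the field equations hold identically, and a single scalar equation remains. Its static solution resembles a charged black hole in anti-de Sitter (AdS) space, although no matter is present. The six-dimensional (6D) case was studied by Molina and Dadhich \cite{DM} and is called the DM solution.

Alexeyev, Petrov and Latosh \cite{APL} asked whether the DM solution can describe a real object. The key point is stability. They kept the internal space fixed, inserted the metric perturbations one at a time into the scalar equation, and found that decaying behavior is possible. On this basis they regarded the solution as stable, while stressing that their treatment of the perturbation problem was incomplete.

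Later work turned to perturbations of the internal space. Using the formalism of \cite{CaoWu}, Cao, Wu, Zhao and Zhou \cite{CWZZ} derived the equation for tensor perturbations and computed quasinormal modes in seven and more dimensions. They noticed that in 7D the potential is positive at infinity only for a limited range of internal eigenvalues. Chen, Wu and Guo \cite{CWG} studied the pseudospectrum of the same equation. To our knowledge, the vector and scalar perturbations have not been treated, and no necessary and sufficient stability condition is known.

Here we solve the whole linear problem. We derive master equations for all Kaluza-Klein (KK) modes, that is, all modes depending on the internal coordinates (Result 1). We prove a necessary and sufficient condition for their stability (Result 2). We then resolve it explicitly for all parameters in 6D, 7D and 8D, and for zero charge in all higher dimensions (Result 3). The remaining, homogeneous perturbations can grow arbitrarily on every MD black hole (Result 4), which contradicts the stability conclusion of \cite{APL}. Lastly, an obstruction at second order shows that localized stable KK waves do not approximate exact solutions (Result 5).

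Several ideas are taken from earlier work. The harmonic decomposition is that of Kodama and Ishibashi \cite{KI}. Short-wavelength instabilities are known for spherical Lovelock black holes \cite{GD,TS}, where they are tied to a loss of hyperbolicity \cite{RTW}. The second-order argument adapts the theory of linearization instability \cite{FM,Moncrief}, which Altas and Tekin \cite{AT} applied to critical theories around AdS space.

Section \ref{MDmodel} recalls the solution. Section \ref{Equations} gives the perturbed equations, and section \ref{Stability} proves the stability criterion. The stable region of parameters is found in section \ref{Phase}. Section \ref{Homogeneous} deals with homogeneous perturbations, and section \ref{Energy} with the total energy and the second order. Section \ref{Discussion} contains the conclusions. The differential operators are computed in the appendix.

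\section{Maeda-Dadhich solution}
\label{MDmodel}

We consider the Lagrangian $R-2\Lambda+\alpha L_{GB}$ with $\alpha>0$ in $4+d$ dimensions, $d\geq2$, and signature $(-,+,\dots,+)$. The vacuum equations are
\begin{equation}\label{EGB}
\cG^\mu_\nu\equiv\Lambda\delta^\mu_\nu-\frac14\delta^{\mu\rho\sigma}_{\nu\alpha\beta}R^{\alpha\beta}{}_{\rho\sigma}
-\frac{\alpha}{8}\delta^{\mu\rho\sigma\tau\lambda}_{\nu\alpha\beta\gamma\delta}R^{\alpha\beta}{}_{\rho\sigma}R^{\gamma\delta}{}_{\tau\lambda}=0,
\end{equation}
where the generalized Kronecker symbols are determinants. Capital indices refer to $M^4$, with metric $g_{AB}$ and derivative $\nabla$. The indices $i,j,\dots$ refer to $K^d$, with metric $\gamma_{ij}$ and derivative $\hn$. The space $K^d$ is closed and connected and has constant curvature $-1/r_0^2$. The MD conditions \cite{MD2} are
\begin{equation}\label{tuning}
r_0^2=2d(d-1)\alpha,\qquad \alpha\Lambda=-\frac{d^2+3d-6}{8d(d-1)} .
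\end{equation}
They give $\cG^A_B=0$ for every $g_{AB}$. Unless $\alpha$ is shown, we use units in which $2d\alpha=1$, so that the Ricci tensor of $K^d$ is $-\gamma_{ij}$. We also set
\begin{equation}
\kappa=\frac{d}{d-1}\in(1,2].
\end{equation}
The remaining field equation involves only the curvature of $M^4$:
\begin{equation}\label{scalarEq}
R+\tfrac14L_{GB}+2(3-\kappa)=0 .
\end{equation}
The branch of its static solution that can have horizons is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1+r^2(1-a),\qquad
a=\sqrt{\frac{\kappa}{3}+\frac{\sqrt{2d}\,M}{r^3}-\frac{q}{r^4}} .
\end{equation}
The mass parameter $M$ and the charge parameter $q$ are those of \cite{MD2,APL}. As in \cite{APL,CWZZ}, we take $M\geq0$. We assume that $f$ has a positive zero, denote the largest one by $r_h$, and work in the exterior $r>r_h$. Extremal horizons are allowed.

All later formulas are expressed through three functions,
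\begin{equation}\label{abc}
a=1+\frac{1-f}{r^2},\qquad b=1-\frac{f'}{2r},\qquad c=1-\frac{f''}{2}.
\end{equation}
The sectional curvature of $M^4$ is $a-1$ in the $\theta\varphi$ plane, $c-1$ in the $tr$ plane, and $b-1$ in the other four coordinate planes. With a dot denoting $r\,d/dr$, Eqs.~\eqref{scalarEq}--\eqref{abc} give
\begin{equation}\label{flow}
ac+2b^2=\kappa,\qquad \dot a=2(b-a),\qquad \dot b=c-b,\qquad
w\equiv3ab-\kappa=\frac{3\sqrt{2d}\,M}{4r^3}\geq0 .
\end{equation}
The function $r^4a^2$ is increasing, so $a$ is positive and analytic for $r\geq r_h$. Then $w\geq0$ implies $b>0$. At infinity $a$, $b$ and $c$ tend to $\beta=\sqrt{\kappa/3}$. At the horizon, with $T=f'(r_h)/4\pi$ the temperature,
\begin{equation}\label{horizon}
a_h=1+\frac{2d\alpha}{r_h^2}>1,\qquad b_h=1-\frac{4\pi d\alpha T}{r_h}\leq1 .
\end{equation}
Wherever $b=1$ one has $\dot b=(\kappa-2)/a-1<0$. Hence $0<b<1$ in the whole exterior.

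\section{Perturbed Equations}
\label{Equations}

The coefficients of the linearized equations are built from the curvature of $M^4$:
\begin{equation}\label{PNZ}
P^{AB}_{CD}=\delta^{AB}_{CD}+\tfrac14\delta^{ABEF}_{CDGH}R^{GH}{}_{EF},\qquad
N^A_B=(3-\kappa)\delta^A_B-G^A_B,\qquad Z=6-3\kappa+\tfrac12R .
\end{equation}
Here $G^A_B$ is the Einstein tensor, and both $P$ and $N$ are divergence-free. On the metric \eqref{metric}, $P$ is diagonal on two-forms. Its eigenvalue is $a$ in the $tr$ plane, $c$ in the $\theta\varphi$ plane, and $b$ in the other planes. Also $N^A_B={\rm diag}(n_1,n_1,n_2,n_2)$, with
\begin{equation}\label{n12}
n_1=a+2b-\kappa,\qquad n_2=c+2b-\kappa,\qquad Z=a+c+4b-3\kappa .
\end{equation}
Since $ab\geq\kappa/3$, we have $n_1\geq2\sqrt{2\kappa/3}-\kappa>0$.

We also need the map $(\cP H)^A_B=P^{AC}_{BD}H^D_C$ on symmetric tensors. It multiplies each off-diagonal component by $-a$, $-b$ or $-c$. It multiplies ${\rm diag}(1,-1,0,0)$ by $-a$ and ${\rm diag}(0,0,1,-1)$ by $-c$. On tensors ${\rm diag}(x,x,y,y)$ it acts as $(x,y)\mapsto(ax+2by,\,2bx+cy)$. Thus $\cP$ is invertible except at the isolated zeros of $c$ and of
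\begin{equation}
\Delta=4b^2-ac=6b^2-\kappa .
\end{equation}
The tensor $\Pi=\cP^{-1}N={\rm diag}(\Pi_1,\Pi_1,\Pi_2,\Pi_2)$ has components
\begin{equation}\label{Pi}
\Pi_1=1-b-\frac{wc}{\Delta},\qquad \Pi_2=1-a+\frac{2wb}{\Delta}.
\end{equation}
Because $N=\cP\delta-\kappa\delta$, one also has $\Pi=\delta-\kappa\cP^{-1}\delta$, and therefore
\begin{equation}\label{S}
N^A_B\Pi^B_A=\kappa S+(2-\kappa)Z,\qquad
S\equiv a+c+4b-2-3\kappa+\frac{2\kappa\,(4b-a-c)}{\Delta}.
\end{equation}
For $M=0$ we have $w=0$, so $\Pi$ and $S$ remain smooth at the zeros of $\Delta$.

We expand a smooth perturbation $h_{\mu\nu}$ in harmonics on $K^d$. These are non-constant scalars $\bS$, divergence-free vectors $\bV_i$, and transverse traceless tensors $\bT_{ij}$. Their eigenvalues under $-\hn^2$ are $\lambda_S>0$, $\lambda_V\geq0$ and $\lambda_T$. Each of these spectra is unbounded, except that for $d=2$ the tensors $\bT_{ij}$ form a non-zero finite-dimensional space, the moduli of the surface. Define
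\begin{equation}\label{Sij}
\bS_{ij}=\hn_i\hn_j\bS+\frac{\lambda_S}{d}\gamma_{ij}\bS,\qquad
\hn^j\bS_{ij}=-\eta\,\hn_i\bS,\qquad \eta=1+\frac{\lambda_S}{\kappa}.
\end{equation}
In particular $\bS_{ij}\neq0$.

A closed hyperbolic space has no Killing vectors, so the gauge vector $\xi_i\propto\bV_i$ removes the term $\hn_{(i}\bV_{j)}$ from $h_{ij}$. Next, $\xi_i\propto\hn_i\bS$ removes the term $\gamma_{ij}\bS$ from $h_{ij}$, and $\xi_A\propto\bS$ removes the term $\hn_i\bS$ from $h_{Ai}$. This leaves
\begin{equation}\label{gauge}
h_{AB}=H^{(0)}_{AB}+\sum H_{AB}\bS,\qquad h_{Ai}=\sum\cA_A\bV_i,\qquad
h_{ij}=2\sigma\gamma_{ij}+\sum\psi\,\bT_{ij}+\sum\chi\,\bS_{ij},
\end{equation}
with all amplitudes being fields on $M^4$. We call $H^{(0)}_{AB}$ and the radion $\sigma$ the homogeneous part, and the rest the KK part. No gauge freedom remains in the KK part, so its amplitudes are gauge invariant. Substituting \eqref{gauge} into the linearized equations, as is done in the appendix, one obtains the following.

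\result{1}{The linearized field equations decouple harmonic by harmonic. For the KK part they are equivalent to}
\begin{align}
&N^{AB}\nabla_A\nabla_B\psi=U_T\psi, && U_T=\Big(\lambda_T-\frac{2}{d-1}\Big)Z, \label{tensor}\\
&\tfrac12\nabla_C\big(P^{CA}_{EF}F^{EF}\big)=(\lambda_V+1)N^{AB}\cA_B, && F_{AB}=2\nabla_{[A}\cA_{B]}, \label{vector}\\
&N^{AB}\nabla_A\nabla_B\chi=U_S\chi,\qquad H_{AB}=-\eta\chi\Pi_{AB}, && U_S=(\lambda_S+\kappa)S+(2-\kappa)Z. \label{scalar}
\end{align}

The factor multiplying $Z$ in $U_T$ is positive for $d\geq3$ and zero for $d=2$. Equation \eqref{tensor} coincides with Eq.~(3.10) of \cite{CWZZ}, while \eqref{vector} and \eqref{scalar} are new. The would-be massive gravitons $H_{AB}$ do not propagate: their ten components are fixed algebraically by the single function $\chi$.

\section{Stability}
\label{Stability}

We now show that the fate of the KK modes is decided by the conditions
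\begin{equation}\label{criterion}
n_2\geq0,\qquad c\geq0,\qquad (d-2)Z\geq0,\qquad S\geq0\qquad\text{for } r>r_h ,
\end{equation}
the last one being required wherever $S$ is defined.

First we dispose of the poles of $S$. Let $M>0$ and $\Delta=0$ at some $r\geq r_h$. There $4b-a-c=-(a-2b)^2/a$. This is strictly negative, since $a=2b$ would give $w=\Delta=0$. As $\Delta>0$ at infinity, $S\to-\infty$ when $r$ decreases to the largest zero of $\Delta$. Thus \eqref{criterion} excludes poles, and under it all coefficients in Result 1 are smooth.

Suppose that \eqref{criterion} holds. We consider finite-energy solutions with reflecting boundary conditions: the amplitudes vanish at infinity, and no energy passes through the ends of the slices $t={\rm const}$. Equations \eqref{tensor}--\eqref{scalar} follow from time-independent Lagrangians. Let $u$ stand for $\psi$ or $\chi$, and $U$ for the corresponding $U_T$ or $U_S$. The conserved energy is
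\begin{equation}\label{Eu}
E[u]=\frac12\int\Big[n_1\Big(\frac{(\pd_tu)^2}{f}+f(\pd_ru)^2\Big)+\frac{n_2}{r^2}|\nabla_\Omega u|^2+Uu^2\Big]r^2dr\,d\Omega .
\end{equation}
For the vector modes we use orthonormal components, with $0,1$ along $t,r$ and $J=2,3$ summed over. After the time component of \eqref{vector} is used, the canonical energy is
\begin{equation}\label{EA}
E[\cA]=\frac12\int\Big\{aF_{01}^2+b\big(F_{0J}^2+F_{1J}^2\big)+cF_{23}^2
+(\lambda_V+1)\big[n_1(\cA_0^2+\cA_1^2)+n_2\cA_J^2\big]\Big\}r^2dr\,d\Omega .
\end{equation}
Every term in \eqref{Eu} and \eqref{EA} is non-negative. The analytic function $n_2$ is positive at infinity and so vanishes at most at isolated radii. Hence $E[\cA]$ bounds a weighted $L^2$ norm of $\cA_A$ for all times. The Cauchy-Schwarz inequality gives, also for all times,
\begin{equation}
\oint u(t,r)^2\,d\Omega\leq2E[u]\int_r^\infty\frac{dr'}{r'^2fn_1}<\infty .
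\end{equation}
In particular, there are no growing modes.

Now suppose that \eqref{criterion} fails. Take $u=v(t,r)Y_{\ell m}/\rho$ with $\rho=r\sqrt{n_1}$. For the vector modes take $\cA_A$ to be the axial vector harmonic on the sphere multiplied by $v(t,r)/\rho$, with $\rho=\sqrt b$; by parity this is a consistent ansatz. In the coordinate $x$ defined by $dx=dr/f$, all three equations become
\begin{equation}\label{wave}
\pd_t^2v-\pd_x^2v+Vv=0,
\end{equation}
with potentials
\begin{equation}
V_u=\frac{\pd_x^2\rho}{\rho}+\frac{f}{n_1}\Big[\frac{\ell(\ell+1)}{r^2}n_2+U\Big],\qquad
V_{\cA}=\frac{\pd_x^2\rho}{\rho}+\frac{f}{b}\Big[\frac{\ell(\ell+1)}{r^2}c+(\lambda_V+1)n_2\Big].
\end{equation}
In each case there is an unbounded parameter $j$ such that $V=V_0+jV_1$ and $V_1<0$ somewhere:
\begin{itemize}
\item if $n_2<0$, take a fixed tensor harmonic and $j=\ell(\ell+1)$;
\item if $c<0$, take a fixed vector harmonic and $j=\ell(\ell+1)$;
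\item if $d\geq3$ and $Z<0$, take $\ell=0$ and $j=\lambda_T$;
\item if $S<0$, take $\ell=0$ and $j=\lambda_S$.
\end{itemize}
Choose an interval $|x-x_0|\leq4\tau$ on which $V_1<0$ and $\Delta\neq0$. For large $j$ we have $-V\geq\Omega_j^2=Cj$ there, with a constant $C>0$. Let $\zeta\geq0$ be smooth, equal to 1 for $|x-x_0|\leq\tau$ and to 0 for $|x-x_0|\geq2\tau$. Prescribe the data $v=0$, $\pd_tv=\epsilon_j\zeta$ with $\epsilon_j=\exp(-j^{1/4})$.

For $0\leq t\leq\tau$ the solution stays inside the chosen interval. It is therefore a smooth solution on the whole exterior, whatever the boundary conditions are. It satisfies
\begin{equation}
v(t,x)=\frac{\epsilon_j}{2}\int_{x-t}^{x+t}\zeta\,dx'+\frac12\int_0^tdt'\int_{x-t+t'}^{x+t-t'}(-V)\,v\,dx' .
\end{equation}
All terms of the iteration series are non-negative. Comparing them with those for the constant potential $-\Omega_j^2$ gives
\begin{equation}
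v(\tau,x_0)\geq\epsilon_j\,\frac{\sinh\Omega_j\tau}{\Omega_j}\longrightarrow\infty .
\end{equation}
The derivatives of normalized harmonics grow only polynomially in $j$, so the initial data for $h_{\mu\nu}$ tend to zero together with all their derivatives. We have proved the following alternative.

\result{2}{Let $d\geq2$ and $M\geq0$. If \eqref{criterion} holds, every KK mode has positive conserved energy and stays bounded; we then call the black hole KK-stable. If \eqref{criterion} fails, there is a sequence of smooth KK perturbations whose initial data have a fixed compact support and tend to zero with all derivatives, while their gauge-invariant amplitude at a fixed later time diverges.}

In the second case the linear Cauchy problem is ill-posed in the sense of Hadamard.

\section{Phase Diagram}
\label{Phase}

We begin with the DM solution, $d=\kappa=2$. Here $Z$ plays no role, and $c=2(1-b^2)/a>0$ in the exterior. The other two functions factorize:
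\begin{equation}\label{6D}
n_2=\frac{2(1-b)(1+b-a)}{a},\qquad S=\frac{(1-b)\,J(a,b)}{a\,(3b^2-1)},
\end{equation}
where
\begin{equation}\label{J}
J(a,b)=-3(1+b)a^2+4(2+3b-3b^2)a-6(1+b)^2(1-b).
\end{equation}
For $1/\sqrt3\leq b\leq1$ the roots of $J$ in $a$ are
\begin{equation}\label{apm}
a_\pm(b)=\frac{2(2+3b-3b^2)\pm(3b-1)\sqrt{6b^2-2}}{3(1+b)} .
\end{equation}
Their product is $2(1-b^2)$, so $c=a_-$ when $a=a_+$. On the curve $ab=2/3$, which corresponds to $M=0$,
\begin{equation}\label{JM0}
J\Big(\frac{2}{3b},b\Big)=\frac{2(3b^2-1)}{3b^2}\,p(b),\qquad p(b)=3b^3+3b^2-6b+2 .
\end{equation}
For $b>0$ we have $p=3b(b-\frac12)^2+(6b^2-\frac{27}{4}b+2)>0$, since the quadratic has negative discriminant. Hence $a_-<2/(3b)<a_+$ for $1/\sqrt3<b\leq1$. The three curves meet at $b=1/\sqrt3$, $a=2/\sqrt3$.

Let $M>0$, so that $a>2/(3b)$. If $b_h\leq1/\sqrt3$, then $\Delta$ has a zero and \eqref{criterion} fails. If $b_h>1/\sqrt3$ and $a_h>a_+(b_h)$, then $S<0$ just outside the horizon. Stability therefore requires the point $(a_h,b_h)$ to lie in the region
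\begin{equation}
\mathcal U=\Big\{\frac{1}{\sqrt3}<b\leq1,\quad \frac{2}{3b}<a\leq a_+(b)\Big\}.
\end{equation}
To show that this is also sufficient, we prove that the flow \eqref{flow} cannot leave $\mathcal U$ as $r$ increases.

We need two bounds, valid for $1/\sqrt3<b\leq1$:
\begin{equation}\label{bounds}
\tfrac23(1+b)\leq a_+(b)<1+\tfrac25b .
\end{equation}
For $b\geq3/5$ the lower bound follows from $J(\frac23(1+b),b)=\frac23(1-b^2)(5b-3)\geq0$. For $b<3/5$ it follows from $a_+>2/(3b)>10/9>\frac23(1+b)$. For the upper bound we use
\begin{equation}
25\,J(1+\tfrac25b,b)=18b^3-102b^2+95b-25 .
\end{equation}
This cubic equals $101/\sqrt3-59<0$ at $b=1/\sqrt3$. It decreases on the interval, because its derivative is convex and is negative at both ends. Since also $1+\frac25b>2/(3b)>a_-$, the upper bound follows.

On the curve $a=a_+(b)$ one has $\pd_aJ=-3(1+b)(a-c)$ and $\pd_bJ=3\Gamma$, where
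\begin{equation}
\Gamma=6b^2+4b-2-4(2b-1)a-a^2 .
\end{equation}
By \eqref{flow}, the derivative of $J$ along the flow is
\begin{equation}\label{Jdot}
\tfrac13\dot J=(a-b)\,\Gamma+(a-c)\,\tilde\Gamma,\qquad
\tilde\Gamma=2(1+b)(a-b)-\Gamma=a^2+(10b-2)a-8b^2-6b+2 .
\end{equation}
The function $\Gamma$ decreases with $a$, and $\tilde\Gamma$ increases with $a$. Thus \eqref{bounds} gives
\begin{equation}
\Gamma>\frac{66b^2-80b+25}{25}>0,\qquad \tilde\Gamma\geq\frac29(1+b)(5-4b)>0 .
\end{equation}
Moreover $a>b$ by \eqref{bounds}, and $a>a_-=c$. So $\dot J>0$, and the flow crosses this curve only inwards. It cannot reach $ab=2/3$ at finite $r$, because $w>0$. For the same reason it cannot reach the corner $b=1/\sqrt3$. Finally, $b<1$ was shown in section \ref{MDmodel}. Hence the whole exterior lies in $\mathcal U$. There $S\geq0$, and $n_2>0$ by \eqref{6D} and \eqref{bounds}, so \eqref{criterion} holds.

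Since $\Gamma>0$, the function $a_+$ increases from $2/\sqrt3$ to $4/3$. Therefore $a_h>4/3$ always gives instability. On the other hand, $a_h\leq2/\sqrt3$ implies $b_h>2/(3a_h)\geq1/\sqrt3$ and gives stability. In the $(M,q)$ plane the boundary of the stable region is the curve
\begin{equation}\label{curve}
M=\frac{2(3ab-2)}{3(a-1)^{3/2}},\qquad q=\frac{4ab-a^2-2}{(a-1)^2},\qquad a=a_+(b).
\end{equation}
It runs from $(0,-14-8\sqrt3)$ to the extremal black hole $(4\sqrt3,14)$.

For $q=0$ one has $b=(2+a^2)/(4a)\geq1/\sqrt2$, and all black holes lie on one trajectory of the flow. By \eqref{Jdot}, $J$ changes sign on it only once. This happens at the root $a_*\simeq1.2444$ of
\begin{equation}\label{sextic}
45a^6-12a^5-82a^4-48a^3+156a^2-48a-24=0 ,
\end{equation}
whose left side is $-32a^3J$. The corresponding mass is $M_*\simeq3.65$. For comparison, horizons exist for $M\geq M_c\simeq1.46$ \cite{APL}. The tensor and vector modes become unstable only for $a_h>1+b_h$, that is, for $a_h>(2+\sqrt{10})/3$, or $M$ below about $1.87$.

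For $M=0$, Eqs.~\eqref{6D} and \eqref{JM0} give $S=(1-b)p(b)/b>0$. Only the condition $n_2\geq0$ remains, and it reads $a\leq(3+\sqrt{33})/6$. As $a$ decreases outwards, it is enough to impose it at the horizon.

We turn to higher dimensions. At infinity $Z\to3\beta(2-3\beta)$. For $d=3$ we have $\beta=1/\sqrt2$, so this limit is negative. This is the origin of the restriction on eigenvalues seen in \cite{CWZZ}. For $d=4$ we have $\beta=2/3$, and the limit is zero. Writing $\delta a=a-\beta$ and so on, the relation $ac+2b^2=\kappa$ then gives the exact formula
\begin{equation}
Z=-\tfrac32\big(\delta a\,\delta c+2\,\delta b^2\big).
\end{equation}
If $M>0$, then $\delta a\propto r^{-3}$ at large $r$, and \eqref{flow} gives $\delta b\simeq-\delta a/2$ and $\delta c\simeq\delta a$. If $M=0$, then $\delta a\propto r^{-4}$, $\delta b\simeq-\delta a$ and $\delta c\simeq3\delta a$. In both cases $Z<0$ far from the black hole.

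Finally, let $d\geq5$, so that $\kappa\leq5/4$, and let $q=0$. In the exterior the variable $y=a/\sqrt\kappa$ runs over the interval $(1/\sqrt3,\,a_h/\sqrt\kappa)$, and $b=\sqrt\kappa\,(1+y^2)/(4y)$. Then
\begin{equation}
c=\sqrt\kappa\,\frac{6y^2-1-y^4}{8y^3},\qquad n_2=\sqrt\kappa\,\Phi_0-\kappa,\qquad Z=\sqrt\kappa\,\Phi_1-3\kappa,\qquad S=\sqrt\kappa\,(\Phi_1+\Phi_2)-2-3\kappa,
\end{equation}
where
\begin{equation}
\Phi_0=\frac{3y^4+10y^2-1}{8y^3},\qquad \Phi_1=\frac{(y^2+1)(15y^2-1)}{8y^3},\qquad \Phi_2=\frac{2(y^2+1)^2}{y\,(3y^4-2y^2+3)} .
\end{equation}
The minimum of $\Phi_0$ is $7/(3\sqrt3)>\sqrt\kappa$, reached at $y^2=3$. The minimum of $\Phi_1$ is $8\sqrt{15}/9>3\sqrt\kappa$, reached at $y^2=3/5$. Thus $n_2$ and $Z$ are always positive. Also $c>0$ for $y<1+\sqrt2$.

The sign of $S$ is that of $\Phi_1+\Phi_2-(2+3\kappa)/\sqrt\kappa$, and the last term lies between $5$ and $5.15$. For $y\leq1$ the identity
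\begin{equation}
\Phi_2-2=\frac{2(1-y)(3y^4+2y^3-2y+1)}{y\,(3y^4-2y^2+3)}
\end{equation}
and the inequality $3y^4\geq y^2$ give $\Phi_2\geq2$. Hence $\Phi_1+\Phi_2>5.44$ and $S>0$ there. At $y=3/2$, however, $\Phi_1+\Phi_2=\frac{1703}{432}+\frac{676}{657}<5$. Therefore the number
\begin{equation}\label{yd}
y_d=\inf\big\{y>1/\sqrt3:\ \Phi_1+\Phi_2<(2+3\kappa)/\sqrt\kappa\big\}
\end{equation}
lies between $1$ and $3/2$, and \eqref{criterion} holds exactly when $a_h\leq\sqrt\kappa\,y_d$. Both outcomes occur, since $a_h$ takes all values in $(1,2+\sqrt{4-\kappa}\,]$. We collect these findings.

\result{3}{(i) A 6D black hole with $M>0$ is KK-stable if and only if
\begin{equation}\label{6Dcriterion}
b_h=1-\frac{8\pi\alpha T}{r_h}>\frac{1}{\sqrt3}\qquad\text{and}\qquad 1+\frac{4\alpha}{r_h^2}\leq a_+(b_h).
\end{equation}
This always holds for $r_h^2\geq(12+8\sqrt3)\alpha$ and never for $r_h^2<12\alpha$. For $q=0$ it means $M\geq M_*\simeq3.65$. For $M=0$ the criterion is instead $r_h^2\geq(3+\sqrt{33})\alpha$.

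\noindent(ii) No 7D or 8D black hole with $M\geq0$ is KK-stable.

\noindent(iii) In nine and more dimensions a black hole with $q=0$ is KK-stable if and only if $1+2d\alpha/r_h^2\leq\sqrt\kappa\,y_d$. Its tensor modes are stable for every mass, so they do not reveal this threshold.}

\section{Homogeneous Perturbations}
\label{Homogeneous}

By Eq.~\eqref{average} of the appendix, the radion satisfies ten equations,
\begin{equation}\label{radion}
\cP(\nabla\nabla\sigma)=N\sigma,\qquad\text{that is,}\qquad \nabla_A\nabla_B\sigma=\Pi_{AB}\,\sigma .
\end{equation}
We show that for $M>0$ they force $\sigma=0$ on any open subset of the exterior. By continuity it is enough to work away from the isolated radii where $\cP$ is not invertible.

Commute two derivatives of $\nabla^A\sigma$ in the orthonormal frame. For $C\neq A$, with no summation, one gets
\begin{equation}
\big(\Pi^A_A+K_{AC}\big)\nabla_C\sigma=\big(\nabla_A\Pi^A_C-\nabla_C\Pi^A_A\big)\sigma ,
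\end{equation}
where $K_{AC}$ is the sectional curvature. If $C$ is the time direction or an angular one, the bracket on the right vanishes, because an isometry reverses this direction alone. For two angular directions the factor on the left is $\Pi_2+a-1=2wb/\Delta\neq0$. For $C=t$ and angular $A$ it is $b-a+2wb/\Delta$. This behaves as $-w/(3\beta)$ at infinity, so it has only isolated zeros. Hence $\sigma$ depends only on $r$.

The difference of the $tt$ and $rr$ components of \eqref{radion} now gives $\sigma''=0$, so $\sigma=\sigma_0+\sigma_1r$. The $tt$ component, $f'\sigma'/2=\Pi_1\sigma$, becomes
\begin{equation}
\sigma_0(1-b)\Delta=wc\,(\sigma_0+\sigma_1r).
\end{equation}
By analyticity this extends to all $r>r_h$. The limit $r\to\infty$ gives $\sigma_0=0$, and then $\sigma_1=0$.

With $\sigma=0$, the only condition on $H^{(0)}_{AB}$ is the linearization of \eqref{scalarEq}. For any $M\geq0$, take
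\begin{equation}\label{axial}
H^{(0)}_{t\varphi}=r^2\sin^2\theta\;\omega(t,r),
\end{equation}
with all other components zero. The linearized left side of \eqref{scalarEq} is a scalar independent of $\varphi$, so it is unchanged by the isometry $\varphi\to-\varphi$. But it is linear in \eqref{axial}, which changes sign. Hence it vanishes for every function $\omega$. Gauge vectors of the same angular type have the form $\xi(t,r)\pd_\varphi$ and add $d\xi$ to the one-form $\omega\,dt$. Thus $\pd_r\omega$ is gauge invariant.

\result{4}{For $M>0$ the radion vanishes identically. For every $d\geq2$ and $M\geq0$, the perturbation \eqref{axial} solves the full linearized equations with arbitrary $\omega(t,r)$. It can have compact radial support, vanish for $t\leq0$, and grow as fast as one wishes afterwards. So no such black hole is linearly stable, for any boundary conditions.}

The same reflection argument applies to all three axial functions of \cite{APL}, which are denoted there by $\omega$, $p$ and $q$. They are left arbitrary at linear order, and are not forced to vanish as was found there. That one equation cannot determine the metric is already visible in the exact Vaidya-like solutions of \cite{MD2}, where $M$ and $q$ are free functions of advanced time. The perturbations \eqref{axial} show that fixing the asymptotic data does not remove this freedom.

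\section{Total Energy and Second Order}
\label{Energy}

Computed in the full higher-dimensional theory, the total mass of the MD black holes is zero \cite{CCO,APL}. Yet a stable KK wave has positive energy. We now show that this mismatch is an obstruction.

Normalize the harmonics so that $\int\bT_{ij}\bT^{ij}=\int\bS_{ij}\bS^{ij}=2$ and $\int\bV_i\bV^i=1$. Let $E_{\rm tot}$ be the sum of the energies \eqref{Eu} and \eqref{EA} over all harmonics. Let $M>0$, and let $h$ be a smooth linearized solution on the exterior during some time interval. Assume that its KK part $h_{KK}$ is supported in a shell $r_h<r_1\leq r\leq r_2$ on which $\Delta\neq0$. Suppose that $g+\varepsilon h+\varepsilon^2h^{(2)}$ solves \eqref{EGB} through order $\varepsilon^2$:
\begin{equation}\label{second}
\delta\cG^\mu_\nu[h^{(2)}]+\cG^{(2)\mu}{}_\nu[h]=0 .
\end{equation}
We impose no boundary condition on the smooth field $h^{(2)}$. After a diffeomorphism, which redefines $h^{(2)}$, we may take $h$ in the gauge \eqref{gauge}. By Result 4 it has $\sigma=0$.

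Average the $AB$ components of \eqref{second} over $K^d$. The terms quadratic in $H^{(0)}$ vanish, since $\cG^A_B=0$ for every product metric. The terms bilinear in $H^{(0)}$ and $h_{KK}$ have zero average. Indeed, \eqref{average} holds on every product metric, and the internal trace of $h_{KK}$ is zero. With $\sigma_2=\langle h^{(2)i}{}_i\rangle/(2d)$ we obtain
\begin{equation}\label{sourced}
2\big[\cP(\nabla\nabla\sigma_2)-N\sigma_2\big]^A_B=-\big\langle\cG^{(2)A}{}_B[h_{KK}]\big\rangle .
\end{equation}
Outside the shell this is Eq.~\eqref{radion}, so $\sigma_2=0$ there. Equations \eqref{flow} imply $(r^2a)'=2rb$ and $(r^2af'/2)'=r^2n_1$. Therefore
\begin{equation}
r^2\big[\cP(\nabla\nabla\sigma_2)-N\sigma_2\big]^t_t=\pd_r\big[r^2a\big(f\pd_r\sigma_2-\tfrac12f'\sigma_2\big)\big]+b\,\nabla_\Omega^2\sigma_2 .
\end{equation}
The integral of this over $r$ and the angles is zero. So on each slice $t=t_0$,
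\begin{equation}\label{Taub}
\int_{t=t_0}\sqrt{-g}\;\cG^{(2)t}{}_t[h_{KK}]=0 .
\end{equation}

It remains to evaluate this integral. In general relativity its analogue is the canonical energy \cite{HW}, and a short argument gives the same here. Put $\tilde h=\zeta(t)h_{KK}$, where $\zeta=1$ near $t_0$ and $\zeta=0$ from some later time within the interval. For the metric $\tilde g=g+\varepsilon\tilde h$ the identity $\nabla_\mu\cG^\mu_\nu=0$ reads
\begin{equation}
\pd_\mu\big(\sqrt{-\tilde g}\,\cG^\mu_t\big)=\tfrac12\sqrt{-\tilde g}\,\cG^{\mu\nu}\pd_t\tilde g_{\mu\nu}.
\end{equation}
Integrate it over $t\geq t_0$. Since $\delta\cG[\tilde h]=0$ at $t_0$, the terms of order $\varepsilon^2$ give
\begin{equation}\label{identity}
\int_{t=t_0}\sqrt{-g}\;\cG^{(2)t}{}_t[h_{KK}]=-\frac12\int_{t\geq t_0}\sqrt{-g}\;\delta\cG^{\mu\nu}[\tilde h]\,\pd_t\tilde h_{\mu\nu}.
\end{equation}
The field $\tilde h$ has the form \eqref{gauge} and still obeys the algebraic relation $H=-\eta\chi\Pi$. By orthogonality of the harmonics, only the operators \eqref{opT}, \eqref{opV} and \eqref{opS2} contribute on the right. After integration over $K^d$, each gives $-2/d$ times the master equation (left side minus right side) multiplied by the time derivative of its amplitude. The spatial integral of that product is minus the time derivative of the canonical energy. This energy is zero at late times, and at $t_0$ it equals \eqref{Eu} or \eqref{EA}. The sums converge because $h$ is smooth. Hence \eqref{identity} equals $E_{\rm tot}/d$, and \eqref{Taub} yields our last result.

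\result{5}{Let $M>0$. A linearized solution whose KK part is supported in a shell as above can be continued to second order only if $E_{\rm tot}=0$. On a KK-stable black hole this forces the KK part to vanish. Thus no non-zero localized KK wave on such a black hole is tangent to a family of exact solutions.}

\section{Discussion and Conclusions}
\label{Discussion}

We have settled the linear stability problem for MD black holes with $M\geq0$ and a closed hyperbolic internal space. The KK modes obey three master equations and are stable exactly under the conditions \eqref{criterion}. In 6D these reduce to \eqref{6Dcriterion}, and in 7D and 8D they never hold. For zero charge in all other dimensions, including 6D, it is the scalar modes that fix the threshold. Stability of the tensor modes studied in \cite{CWZZ,CWG} is therefore not enough.

A 6D black hole much larger than $\sqrt\alpha$ does pass the KK test. Nevertheless, the calculation does not support its interpretation as a real object, proposed in \cite{APL}. Its four-dimensional perturbations are not determined by initial and boundary data and can grow arbitrarily. The KK perturbations that are determined, when localized, do not survive at second order if $M>0$. Both effects come from the tuning \eqref{tuning}, which removes the kinetic term of the four-dimensional graviton and also makes the solution possible.

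Two limitations should be kept in mind. First, Results 2--4 concern the linearized equations. Result 5 also obstructs perturbations of non-zero energy on unstable black holes, so we do not claim that the growing KK solutions extend to exact ones. Second, we have not treated $M<0$, or the internal Einstein spaces with non-zero Weyl tensor allowed in \cite{MD2}.

\appendix

\section{Differential operators}

Varying \eqref{EGB} gives
\begin{equation}
\delta\cG^\mu_\nu=-\tfrac14Q^{\mu\rho\sigma}_{\nu\alpha\beta}\,\delta R^{\alpha\beta}{}_{\rho\sigma},\qquad
Q^{\mu\rho\sigma}_{\nu\alpha\beta}=\delta^{\mu\rho\sigma}_{\nu\alpha\beta}+\alpha\,\delta^{\mu\rho\sigma\tau\lambda}_{\nu\alpha\beta\gamma\delta}R^{\gamma\delta}{}_{\tau\lambda},
\end{equation}
where
\begin{equation}\label{dR}
\delta R^{\alpha\beta}{}_{\rho\sigma}=-2\nabla_{[\rho}\nabla^{[\alpha}h^{\beta]}_{\sigma]}+R^{\lambda[\alpha}{}_{\rho\sigma}h^{\beta]}_\lambda .
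\end{equation}
On a product metric, $Q$ vanishes unless it has the same number $k$ of upper and lower internal indices. In that case the first term of $Q$ and the internal curvature together give the Kronecker symbol times
\begin{equation}
1-\frac{(d-k)(d-k-1)}{d(d-1)} .
\end{equation}
For $k=0$ this factor is zero. The four-dimensional curvature drops out as well, because it would require five antisymmetric indices on $M^4$. For $k=1,2,3$ the two contributions add up to the tensors \eqref{PNZ}:
\begin{equation}
Q^{ABC}_{DEF}=0,\qquad Q^{ABi}_{CDj}=\frac2d\,P^{AB}_{CD}\delta^i_j,\qquad
Q^{Aij}_{Bkl}=\frac2d\,N^A_B\delta^{ij}_{kl},\qquad Q^{ijk}_{lmn}=\frac2d\,Z\delta^{ijk}_{lmn}.
\end{equation}
Hence, for any four-dimensional metric,
\begin{align}
\tfrac d2\,\delta\cG^A_B&=-P^{AC}_{BD}\,\delta R^{Di}{}_{Ci}-\tfrac12N^A_B\,\delta\hat R, \label{blockAB}\\
\tfrac d2\,\delta\cG^A_i&=-\tfrac12P^{AC}_{EF}\,\delta R^{EF}{}_{Ci}+N^A_B\,\delta R^{Bl}{}_{il}, \label{blockAi}\\
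\tfrac d2\,\delta\cG^i_j&=-\tfrac14\delta^i_jP^{CD}_{EF}\,\delta R^{EF}{}_{CD}-\delta^{ik}_{jl}N^A_B\,\delta R^{Bl}{}_{Ak}+Z\,\delta\hat G^i_j . \label{blockij}
\end{align}
Here $\delta R^{EF}{}_{CD}$ is the variation of the curvature of $M^4$ under $h_{AB}$. The quantities $\delta\hat G^i_j$ and $\delta\hat R=\hn^i\hn^jh_{ij}-(\hn^2-1)h^i_i$ are the variations of the Einstein tensor and the scalar curvature of $K^d$ under $h_{ij}$. The mixed components follow from \eqref{dR}:
\begin{align}
\delta R^{Bl}{}_{Ak}&=-\tfrac12\big(\nabla_A\nabla^Bh^l_k+\hn_k\hn^lh^B_A-\nabla_A\hn^lh^B_k-\nabla^B\hn_kh^l_A\big),\\
\delta R^{EF}{}_{Ci}&=-\nabla_C\nabla^{[E}h^{F]}_i+\hn_i\nabla^{[E}h^{F]}_C,\\
\delta R^{Bl}{}_{il}&=-\tfrac12\big[\nabla^B(\hn_ih^l_l-\hn_lh^l_i)-\hn_i\hn^lh^B_l+(\hn^2-1)h^B_i\big].
\end{align}

\emph{Tensor modes.} For $h_{ij}=\psi\bT_{ij}$ one has $\delta\hat G^i_j=\frac12[\lambda_T-2/(d-1)]\,\psi\bT^i_j$. Only \eqref{blockij} is non-zero:
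\begin{equation}\label{opT}
\tfrac d2\,\delta\cG^i_j=-\tfrac12\bT^i_j\big(N^{AB}\nabla_A\nabla_B\psi-U_T\psi\big).
\end{equation}
For $d=2$ the Einstein tensor of $K^2$ vanishes identically, so $U_T=0$. For $d\geq3$ the identity
\begin{equation}
\tfrac12\int|\hn_i\bT_{jk}-\hn_j\bT_{ik}|^2=(\lambda_T-\kappa)\int|\bT_{ij}|^2
\end{equation}
gives $\lambda_T\geq\kappa>2/(d-1)$.

\emph{Vector modes.} For $h_{Ai}=\cA_A\bV_i$ one finds $\delta\cG^A_B=0$ and
\begin{equation}\label{opV}
\tfrac d2\,\delta\cG^A_i=-\tfrac12\bV_i\Big[\tfrac12\nabla_C\big(P^{CA}_{EF}F^{EF}\big)-(\lambda_V+1)N^{AB}\cA_B\Big].
\end{equation}
The last block is $\frac d2\,\delta\cG_{ij}=\hn_{(i}\bV_{j)}\nabla_A(N^{AB}\cA_B)$. It vanishes by the divergence of \eqref{vector}.

\emph{Scalar modes.} Take $h_{AB}=H_{AB}\bS$ and $h_{ij}=\chi\bS_{ij}$. Then $\delta R^{Di}{}_{Ci}=\frac12\lambda_SH^D_C\bS$ and, by \eqref{Sij}, $\delta\hat R=\eta\lambda_S\chi\bS$. Thus
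\begin{equation}\label{opS1}
\tfrac d2\,\delta\cG^A_B=-\tfrac12\lambda_S\,\bS\,\big(\cP H+\eta\chi N\big)^A_B .
\end{equation}
For smooth fields this vanishes exactly when $H=-\eta\chi\Pi$.

The term $\hn_i\hn_j\bS$ in $\bS_{ij}$ is a diffeomorphism of $K^d$ and does not change $\hat G^i_j$. The other term is conformal and contributes $-\frac{d-2}{2d}\lambda_S\chi\bS^i_j$ to the traceless part of $\delta\hat G^i_j$. So the traceless part of \eqref{blockij} is
\begin{equation}\label{opS2}
-\tfrac12\bS^i_j\Big(N^{AB}\nabla_A\nabla_B\chi+N^{AB}H_{AB}+\frac{d-2}{d}\lambda_SZ\chi\Big)
=-\tfrac12\bS^i_j\big(N^{AB}\nabla_A\nabla_B\chi-U_S\chi\big).
\end{equation}
In the last step we used $H=-\eta\chi\Pi$, Eq.~\eqref{S} and $(d-2)/d=(2-\kappa)/\kappa$.

The remaining equations follow from the identity $\nabla_\mu\delta\cG^\mu_\nu=0$. The mixed block has the form $e_B\hn^i\bS$. Once \eqref{opS1} vanishes, the $B$ component of the identity gives $\lambda_Se_B=0$. Once \eqref{opS2} also vanishes, the internal block is $e\,\delta^i_j\bS$, and the $j$ component gives $e=0$.

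\emph{Homogeneous modes.} In the average of \eqref{blockAB} over $K^d$ all internal divergences drop out. For any perturbation, with $\sigma=\langle h^i_i\rangle/(2d)$, this leaves
\begin{equation}\label{average}
\langle\delta\cG^A_B\rangle=2\big[\cP(\nabla\nabla\sigma)-N\sigma\big]^A_B .
\end{equation}
For a homogeneous perturbation the block \eqref{blockAi} vanishes. If also $\sigma=0$, then \eqref{blockij} reduces to $P^{CD}_{EF}\,\delta R^{EF}{}_{CD}=0$, which is the linearization of \eqref{scalarEq}.

\end{document}
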